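\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title[Reconstructing copies of an arbitrary set]{Reconstructing translates and magnified copies of an arbitrary set using the least number of test sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Test sets $T_1,\dots,T_n\subset\R^d$ reconstruct a member $A$ of a family of sets if the measures of the sets $A\cap T_i$ determine $A$. Let $E\subset\R^d$ be an arbitrary bounded set of positive measure.

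We prove that for every $d\ge2$ a translate of $E$ can be reconstructed using $d$ test sets, and a copy $rE+x$ with $r\ge1$ using $d+1$ test sets. Both numbers are optimal. Elekes, Keleti and M\'ath\'e proved these statements for $d\ge3$ and $d\ge4$, respectively.

On the line the first statement is false: two test sets always reconstruct a translate of $E$, but for a suitable $E$ one test set does not. We also show that the least number of test sets that reconstruct an interval is $3$, and that $d+2$ test sets reconstruct a ball of arbitrary radius in $\R^d$.
\end{abstract}

\maketitle

\section{Introduction}

How many measurements are needed to locate an object whose shape is known in advance? Elekes, Keleti and M\'ath\'e \cite{EKM} studied this question of geometric tomography when a measurement returns the volume of the part of the object lying in a prescribed set. We write $\la$ for Lebesgue measure in any dimension.

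\begin{defi}
Let $\mathcal A$ be a family of subsets of $\R^d$ of finite measure. A member of $\mathcal A$ \emph{can be reconstructed using $n$ test sets} if, for some measurable $T_1,\dots,T_n$, the map $A\mapsto(\la(A\cap T_1),\dots,\la(A\cap T_n))$ is injective on $\mathcal A$.
\end{defi}

Throughout the paper $E\subset\R^d$ is a bounded measurable set of positive measure. We call $rE+x$ a \emph{magnified copy} of $E$ if $r\ge1$, and a \emph{homothetic copy} if $r>0$. The measurements depend continuously on $(x,r)$. By invariance of domain, translates therefore require at least $d$ test sets and magnified copies at least $d+1$.

The main results of \cite{EKM} say that these bounds are attained if $d$ is large or $E$ is regular. For translates this is proved when $d\ge3$, when $d=2$ and $\partial E$ is rectifiable of finite length, and when $E\subset\R$ is a finite union of intervals. For magnified copies it is proved when $d\ge4$, and when $d\ge2$ and $E$ is convex. The remaining cases are Questions 8.3 and 8.4 of \cite{EKM}, where it is also asked whether any finite number of test sets is enough. We know of no later progress on these questions.

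We show (Theorem~\ref{t:main}) that \emph{both bounds are attained for every $E$ and every $d\ge2$}. The test sets used for these problems in \cite{EKM} are unions of parallel layers, and the proofs need a direction in which the measure of the sections of $E$ is absolutely continuous. A planar set may have no such direction \cite[Theorem 5.10]{EKM}. Our test sets oscillate randomly in all directions, at scales adapted to $E$.

It is natural to expect that the statement about translates holds for $d=1$ as well. We disprove this (Theorem~\ref{t:counter}), and we show that two test sets always suffice on the line (Theorem~\ref{t:two}). Thus \emph{the least number of test sets that is enough for the translates of every $E\subset\R^d$ is $\max(d,2)$}.

The magnified copies of an interval cannot be reconstructed using two test sets \cite[Theorem 2.6]{EKM}, while five are enough for all intervals \cite[Corollary 7.4]{EKM}. We prove that the exact number is three (Corollary~\ref{c:interval}), which answers \cite[Question 8.1]{EKM}. The same construction gives $d+2$ test sets for the balls of $\R^d$, in place of the $2d+3$ of \cite{EKM}, and also for the homothetic copies of any $E$ if $d\ge3$ (Theorem~\ref{t:homothetic}). Here our result may fall short by one: for $d\ge2$ we do not know whether $d+1$ test sets are enough.

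The positive results follow a common plan. As in \cite{EKM}, we start from smooth test functions and replace them by characteristic functions. We do this by the Baire category method known from differential inclusions \cite{Ce,DM,DS}; see \cite{MN} for its use in the related Lyapunov convexity theorem. The work lies in finding large oscillating perturbations that do not destroy injectivity.

\section{Test functions and test sets}

\begin{notation}
Let $\B$ be the set of measurable maps $\Phi=(\Phi_1,\dots,\Phi_m):\R^d\to[0,1]^m$, modulo nullsets. The word \emph{weak} refers to the weak$^*$ topology of $L^\infty$, in which $\B$ is compact and metrizable. Let $B_n$ be the open ball of radius $n$ about the origin, and for $v:\R^d\to[0,1]$ put
\[
J_n(v)=\int_{B_n}v(1-v).
\]
\end{notation}

A weakly convergent sequence in $\B$ converges uniformly on compact subsets of $L^1$. We will often apply this to the functions $y\mapsto h((y-x)/r)$, where $h\in L^1$ is fixed and $(x,r)$ runs over a compact subset of $\R^d\times(0,\infty)$.

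\begin{lemma}\label{l:baire}
Let $\emptyset\ne X\subset\B$ and $c_1,c_2,\ldots>0$. Suppose that for all $n$ and $i$, every weak neighbourhood of every $\Phi\in X$ contains some $\Psi\in X$ with
\begin{equation}\label{e:gain}
J_n(\Psi_i)\le J_n(\Phi_i)-c_nJ_n(\Phi_i)^2 .
\end{equation}
Then the maps of the form $(\chi_{T_1},\dots,\chi_{T_m})$ are residual in the weak closure $\overline X$.
\end{lemma}

\begin{proof}
Let $O$ be a weakly open set meeting $X$, and let $a$ be the infimum of $J_n(\Phi_i)$ over $O\cap X$. Then $a\le a-c_na^2$, so $a=0$. Hence $\{\Phi\in\overline X:J_n(\Phi_i)<1/k\}$ is dense in $\overline X$. It is also relatively open, because the $L^2$ norm is weakly lower semicontinuous. Intersect these sets over all $n$, $i$ and $k$.
\end{proof}

\begin{remark}\label{r:osc}
Let $0\le\theta\in C_c^\infty(B_n)$. Call a sequence of smooth functions $g_N$ a \emph{$c$-oscillation under $\theta$} if
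\[
|g_N|\le\theta,\qquad g_N\to0\text{ weakly},\qquad \liminf\int g_N^2\ge c\int\theta^2 .
\]
For a smooth $v:\R^d\to(0,1)$ we can choose $\theta\le v(1-v)$ with $\int\theta\ge J_n(v)/2$, so that $\int\theta^2\ge J_n(v)^2/(4\la(B_n))$. Then $0<v+g_N<1$ and $J_n(v+g_N)=J_n(v)-\int g_N^2+o(1)$. Thus adding $g_N$ to $v=\Phi_i$ gives \eqref{e:gain} for large $N$, with $c_n=c/(5\la(B_n))$.
\end{remark}

\section{Reconstruction of an interval}\label{s:interval}

The test set $\R$ determines the length of an interval, so we look for two sets that determine its centre once the length is known. We treat more general averages, since they are needed later.

\begin{notation}
Let $f\ge0$ be supported in $[-1,1]$, with $\int f=1$. Put
\[
A_rh(x)=\int h(x+rt)f(t)\,dt\qquad(r\ge0).
\]
As in \cite[Section 4]{EKM}, fix a smooth bijection $\sigma:\R\to(0,1)$ with $\sigma'>0$ and $\sigma'(t)=c/(|t|\log^2|t|)$ for $|t|\ge2$. A \emph{curve} is a smooth map $\Phi=(u,v):\R\to(0,1)^2$ such that $u=v=\sigma$ outside a compact set. An \emph{embedding} is an injective map whose derivative never vanishes.
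\end{notation}

\begin{lemma}\label{l:compact}
Let $\Phi$ be a curve, let $K\subset\R$ and $R\subset[0,\infty)$ be compact, and let $\Psi$ be a curve that equals $\Phi$ outside $K$.
\begin{enumerate}
\item[(i)] Let $\rho>0$, and suppose that $A_r\Phi(x)\ne A_r\Phi(y)$ for $r\in R$ and $|x-y|\ge\rho$. Then the same holds for $\Psi$ if $\Psi$ is uniformly close enough to $\Phi$, or if $0\notin R$ and $\Psi$ is weakly close enough to $\Phi$.
\item[(ii)] If $A_r\Phi$ is an embedding for every $r\in R$, then so is $A_r\Psi$, provided that $\sup_{r\in R}\norm{A_r\Psi-A_r\Phi}_{C^1}$ is small enough.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\in R$ we have $A_r\Psi=A_r\Phi$ outside a fixed compact set $K'$. As $y\to\pm\infty$, the point $A_r\Phi(y)$ tends to a corner of the square, uniformly in $r\in R$. So in (i) the distance $|A_r\Phi(x)-A_r\Phi(y)|$ has a positive lower bound for $x\in K'$, $|x-y|\ge\rho$, $r\in R$. Either kind of closeness makes $A_r\Psi-A_r\Phi$ uniformly small, and (i) follows.

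In (ii), near each point of $K'\times R$ one coordinate of $(A_r\Phi)'$ is bounded away from zero. By compactness there is $\rho>0$ such that, for all $\Psi$ close enough to $\Phi$, we have $(A_r\Psi)'\ne0$ and $A_r\Psi$ separates points at distance less than $\rho$. The other pairs are handled as in (i).
\end{proof}

In the rest of this section we assume that
\begin{equation}\label{e:kernel}
f=\tfrac12\chi_{[-1,1]},\quad\text{or $f$ is absolutely continuous and $f'\in L^p$ for some $p>1$.}
\end{equation}
Let $X$ be the set of curves $\Phi$ such that $A_r\Phi$ is an embedding for every $r\ge0$. Clearly $(\sigma,\sigma)\in X$. The next lemma shows that a weakly small perturbation has to be checked only at small scales.

\begin{lemma}\label{l:stable}
Let $\Phi\in X$, let $r_0>0$, and let $K$ be compact. Suppose that a curve $\Psi$ equals $\Phi$ outside $K$, and that $A_r\Psi$ is an embedding for $0\le r\le r_0$. If $\Psi$ is weakly close enough to $\Phi$, depending only on $\Phi$, $r_0$ and $K$, then $\Psi\in X$.
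\end{lemma}

\begin{proof}
Choose $L$, depending on $\Phi$ and $K$, such that $\Psi=(\sigma,\sigma)$ outside $[-L,L]$.

Suppose first that $f'\in L^p$. Then
\begin{equation}\label{e:der}
(A_rh)'(x)=-r^{-2}\int h(y)f'\Bigl(\frac{y-x}{r}\Bigr)dy .
\end{equation}
For $h=\Psi_1-\sigma$ this is $O(r^{-2+1/p})$ by H\"older's inequality, and it vanishes unless $|x|\le L+r$. For these $x$ and large $r$ we have $(A_r\sigma)'(x)\ge c'/(r\log^2r)$. Hence $(A_r\Psi_1)'>0$ for $r\ge M$, where $M$ does not depend on $\Psi$. For $r\in[r_0,M]$, weak closeness implies $C^1$ closeness of the averages by \eqref{e:der}, and Lemma~\ref{l:compact}(ii) applies.

Now let $f=\frac12\chi_{[-1,1]}$. Since $\Psi=A_0\Psi$ is injective, $2r(A_r\Psi)'(x)=\Psi(x+r)-\Psi(x-r)\ne0$. For $h,k>0$ put
\[
\Delta(x,h,k)=\int_x^{x+h}\bigl(\Psi(t+k)-\Psi(t)\bigr)dt=\int_0^h\!\!\int_0^k\Psi'(x+s+t)\,dt\,ds .
\]
The map $A_{h/2}\Psi$ is injective if and only if $\Delta(x,h,k)\neq0$ for all $x$ and $k$. As $\Delta$ is symmetric in $h$ and $k$, we may assume that $h\le k$. The case $h\le2r_0$ holds by assumption.

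Replacing $\Psi_1$ by $\sigma$ changes the first coordinate of $\Delta$ by at most $4L$, and changes nothing unless $[x,x+h+k]$ meets $[-L,L]$. If these intervals meet and $h\ge M$, then $[0,h]\times[0,k]$ contains a square of side $M$ on which $|x+s+t|\le L+2M$. The integral of $\sigma'(x+s+t)$ over this square exceeds $4L$ if $M$ is large. So the first coordinate of $\Delta$ is positive whenever $h\ge M$. Finally, for $2r_0\le h\le M$ apply Lemma~\ref{l:compact}(i) with $R=[r_0,M/2]$ and $\rho=2r_0$.
\end{proof}

Call a curve \emph{$\rho$-separated} if $A_r\Phi(x)\ne A_r\Phi(y)$ whenever $0\le r\le\rho$ and $|x-y|\ge\rho$. A piece of such a curve can be moved along any vertical segment that the rest of the curve avoids.

\begin{lemma}\label{l:move}
Let $\Phi=(u,v)$ be $\rho$-separated. Let $P$ be a point or a closed interval of length at most $\rho/2$, on which $u$ has the constant value $\ell$. Let $0<\alpha<\beta<1$ and $v(P)\subset(\alpha,\beta)$, and suppose that $\Phi(y)\notin S=\{\ell\}\times[\alpha,\beta]$ for every $y\notin P$.

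Then $P$ has a neighbourhood $P'$, with $v(P')\subset[\alpha,\beta]$, such that the following holds. If $\tilde v$ is smooth, $\tilde v=v$ outside $P'$, $\tilde v(P')\subset[\alpha,\beta]$, and $\tilde v$ is weakly close enough to $v$, then $\Psi=(u,\tilde v)$ is $\rho$-separated.
\end{lemma}

\begin{proof}
The image of $\{y:\dist(y,P)\ge\rho/4\}$ has positive distance, say $3\eta$, from $S$. Write $P_\delta$ for the closed $\delta$-neighbourhood of $P$. Choose $\delta<\rho/8$ such that $|u-\ell|\le\eta$ and $\alpha\le v\le\beta$ on $P_{3\delta}$, and $|A_r\Phi-\Phi|\le\eta$ for $r\le\delta$. Let $P'=P_\delta$.

The range $\delta\le r\le\rho$ is covered by Lemma~\ref{l:compact}(i). Let $r\le\delta$ and $|x-y|\ge\rho$. Since $A_r\Psi=A_r\Phi$ outside $P_{2\delta}$, we may assume that $x\in P_{2\delta}$. Then $A_r\Psi(x)$ is within $\eta$ of $S$. On the other hand $\dist(y,P)\ge\rho/4$, so $A_r\Psi(y)=A_r\Phi(y)$ is at distance at least $2\eta$ from $S$.
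\end{proof}

In general many arcs of a curve lie above one another and obstruct large vertical oscillations. To overcome this we make each arc spend almost all of its time on vertical lines of its own. The other arcs cross these lines in an instant, so they can be pushed out of the way at negligible cost.

\begin{lemma}\label{l:purify}
Every weak neighbourhood of $\Phi=(u,v)\in X$ contains curves $(\tilde u,\tilde v)\in X$ with $J_n(\tilde v)$ arbitrarily small.
\end{lemma}

\begin{proof}
We may assume that $u$ has finitely many critical points. Indeed, let $\zeta\in C_c^\infty$ equal $1$ near a compact interval outside which $u=\sigma$. Add $\kappa t\zeta(t)$ to $u$, where $\kappa$ is small and $-\kappa$ is a regular value of $u'$. By Lemmas~\ref{l:compact}(ii) and~\ref{l:stable} we stay in $X$.

Fix $\eps>0$. Choose a finite union of closed intervals $D\subset[-n,n]$ with $\la(D)>2n-\eps$ such that $u(D)$ contains no critical value of $u$. The set $D^*=u^{-1}(u(D))$ is compact, and $u'\ne0$ on its closed $4\rho$-neighbourhood for some $\rho>0$. Let $K$ be the closed $\rho$-neighbourhood of $D^*$. Fix $0<\eps'<\eps$ with $v(D^*)\subset(\eps',1-\eps')$.

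We modify $\Phi$ inside $K$ by finitely many moves. Each move can be made as weakly small as we wish, and each leaves the curve $\rho$-separated.

\emph{Step 1.} Choose a smooth nondecreasing $\tau:\R\to\R$, uniformly close to the identity and equal to it outside $D$, with the following properties. Its derivative vanishes exactly on disjoint closed intervals $P_1,\dots,P_M\subset D$. These have length at most $\rho/2$ and total length greater than $2n-2\eps$. The numbers $\ell_j=u(\tau(P_j))$ are distinct. Replace $u$ by $u\circ\tau$, which is allowed by Lemma~\ref{l:compact}(i).

The set $\{u\circ\tau=\ell_j\}$ lies in $D^*$. Within distance $\rho$ of any of its points, $u\circ\tau$ is monotone, and its only intervals of constancy lie in the $P_i$. So this set consists of $P_j$ and finitely many points at distance at least $\rho$ from $P_j$ and from each other. By $\rho$-separation with $r=0$, the values of $v$ at these points are distinct and lie outside $v(P_j)$.

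\emph{Step 2.} Fix $j$, and let $y_1,\dots,y_q$ be those of the above points at which $v>\max v(P_j)$, ordered so that $v(y_1)>\dots>v(y_q)$. Choose $1>\beta_1>\dots>\beta_q>1-\eps'$. For $i=1,\dots,q$ in turn, raise $v(y_i)$ to $\beta_i$ by a narrow smooth bump. This is allowed by Lemma~\ref{l:move} with $P=\{y_i\}$, $\beta=\beta_i$ and $\alpha$ slightly below $v(y_i)$, because the earlier points are already higher than $\beta_i$. In the same way push the points below $v(P_j)$ to heights less than $\eps'$, starting with the lowest. Do this for every $j$, with bumps so narrow that each affects only one point of $\bigcup_j\{u\circ\tau=\ell_j\}$.

\emph{Step 3.} Lemma~\ref{l:move} now applies to each $P_j$ in turn, with $[\alpha,\beta]=[\eps',1-\eps']$. In the interior of $P_j$ replace $v$ by a weakly close, rapidly oscillating smooth function with values in $[\eps',1-\eps']$ that equals $\eps'$ or $1-\eps'$ outside a set of measure $\eps/M$. Call the resulting function $\tilde v$. Then $J_n(\tilde v)\le(2n+3)\eps$.

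\emph{Step 4.} Replace $u\circ\tau$ by $\tilde u(t)=u((1-\kappa)\tau(t)+\kappa t)$ with a small $\kappa>0$, using Lemma~\ref{l:compact}(i) again. Now $\tilde u'$ has the same sign as $u'$ everywhere.

Let $\Psi=(\tilde u,\tilde v)$ and $r\le\rho$. If $\dist(x,D^*)>2\rho$, then $A_r\Psi=A_r\Phi$ near $x$. Otherwise $\tilde u'$ has constant nonzero sign on $[x-2\rho,x+2\rho]$, so $(A_r\tilde u)'\ne0$ on $[x-\rho,x+\rho]$. Hence $(A_r\Psi)'$ never vanishes, and $A_r\Psi$ separates points at distance at most $\rho$. Since $\Psi$ is $\rho$-separated, $A_r\Psi$ is an embedding. As $\rho$ and $K$ were fixed before the moves, Lemma~\ref{l:stable} with $r_0=\rho$ gives $\Psi\in X$.
\end{proof}

\begin{theorem}\label{t:scales}
If $f$ satisfies \eqref{e:kernel}, then there are measurable $T_1,T_2\subset\R$ such that $x\mapsto(A_r\chi_{T_1}(x),A_r\chi_{T_2}(x))$ is injective for every $r>0$.
\end{theorem}

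\begin{proof}
Let $G_k$ be the set of $\Phi\in\B$ such that
\begin{equation}\label{e:Gk}
A_r\Phi(x)\ne A_r\Phi(y)\quad\text{whenever }|x|,|y|\le k,\ |x-y|\ge1/k,\ 1/k\le r\le k.
\end{equation}
This set is weakly open and contains $X$, so $\overline X\cap\bigcap_kG_k$ is residual in $\overline X$. By Lemma~\ref{l:purify} and the symmetry between the two coordinates, Lemma~\ref{l:baire} applies with $c_n=1/n$. So $\bigcap_kG_k$ contains a pair of characteristic functions.
\end{proof}

Adding the test set $\R$, and recalling the lower bound \cite[Theorem 2.6]{EKM}, we obtain the following.

\begin{cor}\label{c:interval}
The least number of test sets that reconstruct a nondegenerate compact interval in $\R$ is $3$.
\end{cor}

\section{Reconstruction of a translate of a fixed subset of the line}

We first show that two test sets suffice. We keep the notation of the previous section, but drop the assumption \eqref{e:kernel}, and write $A=A_1$. A weakly small perturbation $g$ may now have $(Ag)'$ large. However, we can control $(Ag)'$ near a nullset. The vertex argument in the proof is a standard one in discrepancy theory \cite{BF}.

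\begin{lemma}\label{l:vertex}
Let $C\subset\R$ be a compact nullset, and let $\theta\in C_c^\infty(-n,n)$ be nonzero with $0\le\theta\le1$. Then there are an open set $U\supset C$ and a $\frac1{30}$-oscillation $(g_N)$ under $\theta$ such that $(Ag_N)'\to0$ uniformly on $U$.
\end{lemma}

\begin{proof}
We use Bernstein's inequality: a bounded function $h$ of exponential type $s$ satisfies $\norm{h'}_\infty\le s\norm h_\infty$. Cover $C$ by finitely many intervals $(x_i-\rho_i,x_i+\rho_i)$ with $\sum\rho_i$ small, and let $U$ be their union. Put $\psi(x)=(\sin\pi x/\pi x)^2$ and
\[
p(x)=\sum_{|j|\le nN}c_j\psi(Nx-j),\qquad |c_j|\le1 .
\]
As $\sum_j\psi(x-j)=1$, we have $|p|\le1$. Also $p(j/N)=c_j$ and $|p'|\le2\pi N$. By truncating $\hat\theta$ we obtain a real function $\theta_N$ of type $N$ with $\norm{\theta-\theta_N}_{C^1}=O(N^{-2})$. For large $N$ the function $h=A(\theta_Np)$ has type at most $8N$, and $|h|\le2$.

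Impose the following homogeneous linear conditions on $(c_j)$. For each $i$, the derivatives of $h$ at $x_i$ of orders $1,\dots,k_i$ vanish, where $k_i=\lceil50\rho_iN\rceil$. Moreover, when $[-n,n]$ is cut into $\lfloor\sqrt N\rfloor$ equal intervals, $p$ has integral zero on each of them. These are $50N\sum\rho_i+o(N)$ conditions. Take a vertex of the polytope they cut out of the cube. The number of $j$ with $|c_j|<1$ is then at most the number of conditions.

Let $g_N=\theta p$. Then $g_N\to0$ weakly. If $|c_j|=1$, then $|p|\ge1/2$ within distance $1/(4\pi N)$ of $j/N$. Hence, if $\sum\rho_i$ is small enough,
\[
\liminf\int g_N^2\ge\frac1{8\pi}\Bigl(\int\theta^2-50\sum\rho_i\Bigr)\ge\frac1{30}\int\theta^2 .
\]
For $|x-x_i|\le\rho_i$, Taylor's formula gives
\[
|h'(x)|\le2(8N)^{k_i+1}\rho_i^{k_i}/k_i!\le16N(8e/50)^{k_i}\to0 .
\]
Finally, $(Ag_N)'-h'=O(1/N)$.
\end{proof}

\begin{theorem}\label{t:two}
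A translate of any bounded set $E\subset\R$ of positive measure can be reconstructed using $2$ test sets.
\end{theorem}

\begin{proof}
By scaling we may assume that $E\subset[-1,1]$. Let $f=\chi_E/\la(E)$, and let $X$ now be the set of curves $\Phi$ for which $A\Phi$ is an embedding. It is enough to verify the hypothesis of Lemma~\ref{l:baire}, since we can then conclude as in Theorem~\ref{t:scales}, with $r=1$ only. By symmetry we consider the second coordinate.

Let $\Phi=(u,v)\in X$. We may assume that $C=\{|x|\le n+1:(Au)'(x)=0\}$ is a nullset. Indeed, let $\zeta\in C_c^\infty$ equal $1$ on $[-n-3,n+3]$. Adding $\kappa t\zeta(t)$ to $u$ achieves this for all but countably many $\kappa$, and for small $\kappa$ we stay in $X$ by Lemma~\ref{l:compact}(ii).

Take $\theta$ from Remark~\ref{r:osc} and $g_N$ from Lemma~\ref{l:vertex}, and let $\Psi=(u,v+g_N)$. Outside $[-n-1,n+1]$ we have $A\Psi=A\Phi$. Each point of this interval has a neighbourhood on which $(Au)'\neq0$, or a neighbourhood inside $U$ on which $(Av)'$ is bounded away from zero. So there is $\rho>0$ such that, for all large $N$, we have $(A\Psi)'\ne0$ and $A\Psi$ separates points at distance less than $\rho$. By Lemma~\ref{l:compact}(i), $\Psi\in X$ for large $N$, and Remark~\ref{r:osc} gives \eqref{e:gain}.
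\end{proof}

A single test set $T$ works only if the continuous function $x\mapsto\la((E+x)\cap T)$ is strictly monotone. We now rule this out for a suitable $E$. The model is the function $f_0(t)=\frac12(1-t)\chi_{[0,1]}(t)$, for which
\[
(f_0*\chi_T)'(x)=\tfrac12\chi_T(x)-\tfrac12\la(T\cap[x-1,x]).
\]
If this is nonnegative, then $T$ is null on $[x-1,x]$ for almost every $x\notin T$. We turn $f_0$ into a characteristic function by adding fast oscillations, in the manner of a Riesz product. An energy identity will show that enough of this rigidity survives.

\begin{theorem}\label{t:counter}
There is a bounded set $E\subset\R$ of positive measure with the following property. If $T$ is measurable and $x\mapsto\la((E+x)\cap T)$ is monotone, then this function is constant on a halfline. In particular, a translate of $E$ cannot be reconstructed using $1$ test set.
\end{theorem}

\begin{proof}
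\emph{The construction.} The functions $f_k$, $a_k$, $g_k$ below are smooth on $[0,1]$, vanish at $1$, and are zero outside $[0,1]$. For these functions a prime denotes the pointwise derivative, which ignores the jump at $0$. We will have $0\le f_k\le1$ and $f_k(0)=1/2$. Starting from $f_0$ as above, put
\[
a_k(t)=e^{-\kappa_kt}f_{k-1}(t)(1-f_{k-1}(t)),\qquad g_k(t)=-a_k(t)\sin N_kt,\qquad f_k=f_{k-1}+g_k .
\]
Here $\kappa_k\in(1,2)$ is chosen so that $\widehat{a_k}$ has no real zero. This is possible because the Fourier transform of $f_{k-1}(1-f_{k-1})$ is an entire function with countably many zeros. Note that $a_k(0)=1/4$ and $a_k'(0)=-\kappa_k/4<0$.

Before choosing $N_k$, define $M_k$ and $\eps_k$ by
\[
M_k=4\Var(a_k)+2\norm{f_{k-1}'}_1+3,\qquad
(4M_k+9)\sqrt{\eps_k(\norm{a_k}_\infty+\norm{a_k'}_\infty)}=\frac{2^{-k}}{100},
\]
where $\Var$ is the total variation on $\R$. By Wiener's theorem \cite[Chapter 9]{Ru}, the translates of an $L^1$ function whose Fourier transform has no real zero span a dense subspace of $L^1$. So there are $b_{k,1},b_{k,2}\in C_c(\R)$ with
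\begin{equation}\label{e:wiener}
\norm{b_{k,1}*a_k-a_k}_1+\norm{b_{k,2}*a_k-a_k'}_1\le\eps_k/2 .
\end{equation}
Suppose that mollifiers $\phi_1,\dots,\phi_{k-1}$ have already been chosen. Take $N_k\ge2$ so large that
\begin{enumerate}
\item[(a)] $|\int g_jg_k|\le4^{-k}$ and $\norm{\phi_j'*g_k}_1\le2^{-k}$ for $j<k$, and $\int g_k^2\ge\frac13\int a_k^2$;
\item[(b)] $|\int g_k|\le2^{-k}/8$, and $\int_0^tg_k\le2^{-k}t^2/8$ for $0\le t\le1$;
\item[(c)] $\sum_{l=1,2}(2\norm{b_{k,l}}_\infty+M_k\norm{b_{k,l}}_1)\le N_k\eps_k/2$.
\end{enumerate}
Condition (a) can be met by the Riemann--Lebesgue lemma. For (b), note that $\int_0^tg_k=O(1/N_k)$ uniformly in $t$. Moreover, on an initial interval where $a_k$ decreases, $\int_0^tg_k\le0$ by the second mean value theorem. Finally choose a smooth $\phi_k\ge0$ supported in $[0,2^{-k}]$, with $\int\phi_k=1$ and $\norm{\phi_k*f_k'-f_k'}_1\le2^{-k}$.

Since the $f_k$ are bounded, (a) implies that $\sum\norm{g_k}_2^2<\infty$ and that $f_k$ converges in $L^2$ to some $f$. Also $\norm{a_k}_2\to0$, so $f(1-f)=0$ almost everywhere. By (b), the function $I(t)=\int_{-\infty}^tf$ satisfies
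\begin{equation}\label{e:I}
I(t)\le t/2-t^2/8\quad(0\le t\le1),\qquad 1/8\le I(1)\le3/8 .
\end{equation}
Let $E=\{t:f(-t)=1\}$. Fix $T$, write $u=\chi_T$, and suppose that $F(x)=\la((E+x)\cap T)=f*u(x)$ is monotone. Put $q(t)=\la(T\cap[t-1,t])$.

\emph{The effect of one oscillation.} By (a) and the choice of $\phi_k$,
\begin{equation}\label{e:mu}
\mu_k:=(\phi_k*F)'=(\tfrac12\phi_k+f_k'+e_k)*u,
\end{equation}
where $e_k$ is supported in $[0,2]$ and $\norm{e_k}_1\le2^{1-k}$. The function $\mu_k$ has constant sign, so
\begin{equation}\label{e:mass}
\norm{\mu_k}_1\le1,\qquad\int_y^x|\mu_k|=|\phi_k*F(x)-\phi_k*F(y)|\le\la(T\cap[y-2,x]).
\end{equation}
Fix $k$, write $a,g,N$ for $a_k,g_k,N_k$, and let $\tau=\pi/(2N)$. Put
\[
Z=(ae^{iN\cdot})*u,\qquad Y=(a'e^{iN\cdot})*u .
\]
Differentiating $g$ gives
\begin{multline*}
Na(t)e^{iNt}+g'(t)+ig'(t-\tau)\\
=iN(a(t)-a(t-\tau))\sin Nt-a'(t)\sin Nt+ia'(t-\tau)\cos Nt,
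\end{multline*}
and the right-hand side has $L^1$ norm at most $4\Var(a)$. By \eqref{e:mu} we have $g'*u=\mu_k-(\frac12\phi_k+f_{k-1}'+e_k)*u$. Hence
\begin{equation}\label{e:Z}
NZ=-\mu_k-i\mu_k(\cdot-\tau)+s*u,
\end{equation}
where $s$ is supported in $[0,3]$ and $\norm s_1\le M_k$. By \eqref{e:mass},
\begin{equation}\label{e:Z1}
\int_y^xN|Z|\le(M_k+2)\,\la(T\cap[y-3,x]).
\end{equation}
For $b\in C_c(\R)$, \eqref{e:mass} and \eqref{e:Z} also show that the function $((b*a)e^{iN\cdot})*u=(be^{iN\cdot})*Z$ is bounded by $(2\norm b_\infty+M_k\norm b_1)/N$. So \eqref{e:wiener} and (c) give $|Z|+|Y|\le\eps_k$. Trivially $|Z|+|Y|\le(\norm a_\infty+\norm{a'}_\infty)q$. Taking the geometric mean of these two bounds, we get
\begin{equation}\label{e:Zinf}
(4M_k+9)(|Z|+|Y|)\le2^{-k}\sqrt q/100 .
\end{equation}

The function $Z$ is Lipschitz, and $Z'=iNZ+u/4+Y$. Therefore $(|Z|^2)'=\frac12u\operatorname{Re}Z+2\operatorname{Re}(Y\bar Z)$. As $g'*u=-N\operatorname{Re}Z-\operatorname{Im}Y$, we obtain the energy identity
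\[
u\cdot(g'*u)=-2N(|Z|^2)'+4N\operatorname{Re}(Y\bar Z)-u\operatorname{Im}Y .
\]
For $y<x-2$ let $w(t)=\min(1,(t-y)_+,(x-t)_+)$. Integrating by parts, and using \eqref{e:Z1} and \eqref{e:Zinf}, we find
\begin{equation}\label{e:one}
\begin{split}
\Bigl|\int wu\,(g_k'*u)\Bigr|&\le\int_y^x(4N|Z|+u)(|Z|+|Y|)\\
&\le\frac{2^{-k}}{100}\max_{[y,x]}\sqrt q\ \la(T\cap[y-3,x]).
\end{split}
\end{equation}

\emph{The main inequality.} Multiply \eqref{e:mu} by $wu$ and integrate. On the left, $\int wu\mu_k\le|\int w\mu_k|\to|\int w'F|$ as $k\to\infty$. On the right, $\int wu(\phi_k*u)\to\int wu^2=\int wu$, and $f_k'*u=-q/2+\sum_{j\le k}g_j'*u$. So summing \eqref{e:one} gives
\begin{equation}\label{e:key}
\frac12\int wu(1-q)\le\Bigl|\int w'F\Bigr|+\frac1{100}\max_{[y,x]}\sqrt q\ \la(T\cap[y-3,x]).
\end{equation}

\emph{Conclusion.} Replacing $T$ by its complement replaces $F$ by $I(1)-F$, so we may assume that $F(-\infty)\le I(1)/2$. Then $1-q\ge I(1)-F\ge1/20$ on some halfline $(-\infty,x]$. For $L=\la(T\cap[y,x])$, inequality \eqref{e:key} yields $(L-2)/40\le1+(L+3)/100$. Thus $L$ stays bounded as $y\to-\infty$. Hence $m(x)=\la(T\cap(-\infty,x])$ is finite for every $x$, and $m$ and $F$ tend to $0$ at $-\infty$.

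Now take any $x$ with $m(x)\le1$, and let $y\to-\infty$ in \eqref{e:key}. Since $q\le m(x)$ on $(-\infty,x]$, we get
\[
\int_0^\infty u(x-t)\Bigl(\frac{\min(t,1)}2-I(t)+I(t-1)\Bigr)dt\le\frac{m(x)^2}2+\frac{m(x)^{3/2}}{100}\le m(x)^{3/2}.
\]
By \eqref{e:I} the bracket is at least $\min(t,1)^2/8$. Therefore
\[
\ell^2m(x-\ell)\le8m(x)^{3/2}\qquad(0<\ell\le1).
\]
We finish with an iteration of De Giorgi type. If $m(x)\le\delta\le4^{-4}$, then the choice $\ell=4\delta^{1/4}$ gives $m(x-4\delta^{1/4})\le\delta/2$. Repeat this with $\delta/2,\delta/4,\dots$ in place of $\delta$. The lengths of the steps are summable, so $m(x_0)=0$ for some $x_0\in\R$. Hence $F=0$ on $(-\infty,x_0]$.
\end{proof}

\section{Reconstruction of a translate and of a magnified copy in higher dimensions}

For $d\ge2$, a randomly oscillating perturbation has almost no effect even on the derivatives of the measurements. The plane is the critical case, and there the scale of the oscillation has to be chosen with care.

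\begin{lemma}\label{l:random}
Let $d\ge2$, and let $\theta\in C_c^\infty(B_n)$ with $0\le\theta\le1$. There is a $c$-oscillation $(g_N)$ under $\theta$, with $c>0$ depending only on $d$, such that
\[
\sup_{x\in\R^d,\ r\ge1}r^{1-d}\Bigl|\int_{rE+x}\nabla g_N\Bigr|\to0 .
\]
\end{lemma}

\begin{proof}
Fix a nonzero $\psi\in C_c^\infty((0,1)^d)$ with $|\psi|\le1$ and $\int\psi=0$. For $k\in\Z^d$ let $\theta_k$ be the minimum of $\theta$ on $(k+[0,1]^d)/N$. Put
\[
g_N(y)=\sum_k\eps_k\theta_k\psi(Ny-k),
\]
where the $\eps_k$ are independent uniform random signs. For every choice of signs this is a $\norm\psi_2^2$-oscillation under $\theta$, and so is every subsequence. Below, $C$ denotes constants independent of $N$, $x$ and $r$.

Fix $1\le i\le d$, and write
\[
W(x,r)=r^{1-d}\int_{rE+x}\partial_ig_N=(rN)^{1-d}\sum_k\eps_k\theta_kH(k),
\]
where $H(z)=\int_{N(rE+x)}\partial_i\psi(y-z)\,dy$. Let $V_N$ be the supremum of the variance of $W(x,r)$ over $x\in\R^d$ and $r\ge1$. We claim that
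\begin{equation}\label{e:var}
V_N\log N\to0
\end{equation}
along a sequence of $N$ that does not depend on $i$. The function $H$ is bounded by $\norm{\partial_i\psi}_1$, and the sum has $O(N^d)$ nonzero terms. So the variance is at most $Cr^{2-2d}N^{2-d}$. This proves \eqref{e:var} for $d\ge3$.

Let $d=2$. Put $\omega(s)=\min(s^2,s^{-2})$ and
\[
\beta(t)=\int|\widehat{\chi_E}(\xi)|^2\omega(|\xi|/t)\,d\xi .
\]
By Plancherel's theorem $\sum_l\beta(2^l)<\infty$. Also $\beta(t)\le4\beta(2^l)$ for $2^l\le t\le2^{l+1}$. Apply the Sobolev inequality on unit squares, and note that $(1+|\xi|^2)^2|\widehat{\partial_i\psi}(\xi)|^2\le C\omega(|\xi|)$. This gives
\[
\sum_kH(k)^2\le C\int(1+|\xi|^2)^2|\hat H(\xi)|^2d\xi\le C(Nr)^2\beta(Nr).
\]
So the variance is at most $C\min(r^{-2},\beta(Nr))$. Let $N=2^j$. Using the first bound for $r\ge j$ and the second for $r\le j$, we get
\[
V_N\le C(j^{-2}+\gamma_j),\qquad\text{where }\gamma_j=\sum_{j\le l\le j+\log_2j}\beta(2^l).
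\]
A given $l$ occurs in $\gamma_j$ for at most $1+\log_2l$ values of $j$, all of them at least $l/2$. Hence $\sum_{j\ge2}\gamma_j/\log j<\infty$. Since $\sum1/(j\log j)=\infty$, we have $\liminf j\gamma_j=0$, and \eqref{e:var} follows.

Fix $\eps>0$, and let $N$ run through the sequence in \eqref{e:var}. If $r\ge N^2$, then $|W|\le\norm{\nabla g_N}_1/r\le C/N$. If $r\le N^2$, then $W=0$ unless $|x|\le CN^2$. On the remaining set of parameters, $W(x,r)=r\int_E\partial_ig_N(x+rz)\,dz$ is $CN^4$-Lipschitz. This set has an $N^{-5}$-net whose size is polynomial in $N$. By Hoeffding's inequality \cite{Ho}, at each point of the net
\[
\mathbb P(|W|>\eps)\le2\exp(-\eps^2/(2V_N)),
\]
which by \eqref{e:var} decays faster than any power of $N$. So for large $N$ there is a choice of signs with $|W|\le2\eps$ for all $x$, $r$ and $i$. Let $\eps\to0$ and pass to a subsequence.
\end{proof}

\begin{theorem}\label{t:main}
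Let $d\ge2$, and let $E\subset\R^d$ be a bounded measurable set of positive measure. Then a translate of $E$ can be reconstructed using $d$ test sets, and a set of the form $rE+x$, where $r\ge1$ and $x\in\R^d$, can be reconstructed using $d+1$ test sets. Neither number can be decreased.
\end{theorem}

\begin{proof}
For a smooth $\Phi:\R^d\to(0,1)^d$ and a unit vector $e$ put
\[
Q_\Phi(x,r,e)=\int_{rE+x}\langle D\Phi(y)e,e\rangle\,dy .
\]
Define $\Phi^*$ by $\Phi^*_i(y)=\frac12\bigl(1+y_i/\sqrt{1+|y|^2}\bigr)$. Then
\[
\langle D\Phi^*(y)e,e\rangle=\frac{1+\dist(y,\R e)^2}{2(1+|y|^2)^{3/2}}>0 .
\]
As $d\ge2$ and $E$ is bounded, there is $\delta>0$ such that the $\delta r$-neighbourhood of any line contains at most half of the measure of $rE+x$. If $r\ge1$ and $rE+x$ meets $B_n$, then $|y|\le(n+\operatorname{diam}E)r$ on $rE+x$. So for some $\eta_n>0$,
\begin{equation}\label{e:mainterm}
Q_{\Phi^*}(x,r,e)\ge\eta_nr^{d-1}\qquad\text{whenever $r\ge1$ and $rE+x$ meets $B_n$.}
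\end{equation}

Let $X$ be the set of smooth $\Phi:\R^d\to(0,1)^d$ for which there is $\kappa>1/2$ such that $Q_\Phi\ge\kappa Q_{\Phi^*}$ for all $x$, $e$ and $r\ge1$. Given $\Phi\in X$, $n$ and $i$, take $\theta$ from Remark~\ref{r:osc}, and add to $\Phi_i$ the function $g_N$ of Lemma~\ref{l:random}. This changes $Q_\Phi$ only if $rE+x$ meets $B_n$, and then by $o(1)r^{d-1}$ uniformly. By \eqref{e:mainterm} the new map is in $X$ for large $N$. So Lemma~\ref{l:baire} gives some $(\chi_{T_1},\dots,\chi_{T_d})\in\overline X$.

Write $F_\Phi(x,r)=\int_{rE+x}\Phi$. For $\Phi\in X$, $r\ge1$ and $x\ne x'$, integration along the segment from $x'$ to $x$ gives
\[
\langle F_\Phi(x,r)-F_\Phi(x',r),x-x'\rangle\ge\tfrac12\langle F_{\Phi^*}(x,r)-F_{\Phi^*}(x',r),x-x'\rangle>0 .
\]
The first inequality passes to weak limits. Hence, for each $r\ge1$, the numbers $\la((rE+x)\cap T_i)$ determine $x$. Taking $r=1$ proves the statement about translates. For magnified copies add the test set $\R^d$, which determines $r$. Optimality was noted in the Introduction.
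\end{proof}

Together with Theorems~\ref{t:two} and~\ref{t:counter}, this settles the problem of translates in every dimension.

\begin{cor}
For every $d\ge1$, the least $n$ such that a translate of each bounded set $E\subset\R^d$ of positive measure can be reconstructed using $n$ test sets is $\max(d,2)$.
\end{cor}

\section{Reconstruction of a homothetic copy of arbitrary size}

We now drop the restriction $r\ge1$. Once $r$ and one coordinate of $x$ are known, each further coordinate costs only one test set.

\begin{lemma}\label{l:graph}
Let $d\ge2$. There are measurable sets $V_2,\dots,V_d\subset\R^d$ such that, for $r>0$, the measure $\la((rE+x)\cap V_i)$ depends only on $r$, $x_1$ and $x_i$, and is strictly increasing in $x_i$.
\end{lemma}

\begin{proof}
Enumerate all triples $(q_k,E_k,K_k)$, $k\ge1$, of the following kind: $q_k$ is rational; $E_k$ has positive measure and is of the form $\{z\in E:z_i\in Q\}$, where $2\le i\le d$ and $Q$ is a rational interval; and $K_k\subset\R\times(0,\infty)$ is a compact rational rectangle. For $S\subset\R$ let $p_k(S;s,r)$ be the proportion of $z\in E_k$ with $s+rz_1\in S$.

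Choose a periodic set $S_k$ of density $10^{-k}$, with period so small that
\[
\tfrac12\,10^{-k}\le p_j(S_k;s,r)\le2\cdot10^{-k}\qquad(j\le k,\ (s,r)\in K_j).
\]
This is possible because $\chi_{S_k}\to10^{-k}$ weakly as the period tends to $0$. The sets $S_k'=S_k\setminus\bigcup_{l>k}S_l$ are disjoint, and $p_k(S_k';s,r)\ge(\frac12-\frac29)10^{-k}>0$ on $K_k$. Let $\varphi=q_k$ on $S_k'$ and $\varphi=0$ elsewhere, and put $V_i=\{y:y_i>\varphi(y_1)\}$. Then
\[
\la((rE+x)\cap V_i)=r^d\la\{z\in E:x_i+rz_i>\varphi(x_1+rz_1)\}.
\]
Given $x_1$, $r$ and $a<b$, there is $k$ such that $(x_1,r)\in K_k$ and $a+rz_i<q_k<b+rz_i$ for all $z\in E_k$. When $x_i$ increases from $a$ to $b$, the set on the right grows, and it gains all $z\in E_k$ with $x_1+rz_1\in S_k'$. These $z$ form a set of positive measure.
\end{proof}

\begin{theorem}\label{t:homothetic}
A set of the form $rE+x$, where $r>0$ and $x\in\R^d$, can be reconstructed using $d+2$ test sets if $d\ge3$, or if $E$ is a ball in any dimension. For every $d$ and every $E$, it can be reconstructed using $d+4$ test sets.
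\end{theorem}

\begin{proof}
We may assume that $E$ lies in the unit ball. Let $f$ be the density of $z_1$ when $z$ is uniformly distributed in $E$. Then
\[
\la\bigl((rE+x)\cap(T\times\R^{d-1})\bigr)=r^d\la(E)\,A_r\chi_T(x_1).
\]
The test set $\R^d$ determines $r$, and Lemma~\ref{l:graph} determines $x_2,\dots,x_d$ from $r$ and $x_1$. This uses $d$ test sets. It remains to determine $x_1$ from $r$.

If $d\ge3$, then after a suitable rotation $f$ agrees almost everywhere with an absolutely continuous function whose derivative is in $L^2$ \cite[Lemmas 5.5 and 5.6]{EKM}. For the unit disc $f(t)=\frac2\pi\sqrt{1-t^2}$, so $f'\in L^p$ for $p<2$. In these cases, and for an interval, \eqref{e:kernel} holds, so two more sets suffice by Theorem~\ref{t:scales}.

For an arbitrary $f$, four more sets suffice, by the usual general position argument. Let $\B$ consist of maps $\R\to[0,1]^4$, and define $G_k$ by \eqref{e:Gk}. If $\Phi:\R\to(0,1)^4$ is smooth, then $(A_r\Phi(x)-A_r\Phi(y))/(x-y)$ is a smooth function of three variables, so its range is a nullset in $\R^4$. Let $\zeta\in C_c^\infty$ equal $1$ on $[-2k,2k]$, and let $e\in\R^4$. For the parameters in \eqref{e:Gk}, adding $t\zeta(t)e$ to $\Phi$ adds $e$ to this quotient. So for almost every small $e$ the new map is in $G_k$. Hence the open sets $G_k$ are dense in $\B$. The quadruples of characteristic functions are weakly dense, so they are residual by Lemma~\ref{l:baire} with $X=\B$. Thus one of them lies in $\bigcap_kG_k$.
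\end{proof}

\section{Open questions}

We end with the problems that our methods leave unresolved.

\begin{question}
Let $d\ge2$. Is the least number of test sets that reconstruct a ball in $\R^d$ equal to $d+1$ or to $d+2$?
\end{question}

By Theorem~\ref{t:homothetic}, this is what remains of \cite[Question 8.2]{EKM}. The same two values are the only possibilities for the homothetic copies of any $E$ if $d\ge3$. For an arbitrary $E$ on the line or in the plane our upper bound is only $d+4$.

\begin{question}
For which $E\subset\R$ can a translate of $E$ be reconstructed using one test set? Is this possible for every bounded open set?
\end{question}

One test set is enough for finite unions of intervals \cite[Theorem 2.4]{EKM}. The construction of Theorem~\ref{t:counter} only guarantees a measurable set.

\end{document}
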